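\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Pf{\mathcal P_{fin}}
\def\ent{\mathrm{ent}}
\newcommand{\halg}{h_{alg}}
\newcommand{\acts}{\overset{\alpha}{\curvearrowright}}

\title{The Addition Theorem for algebraic entropy without tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Addition Theorem of Dikranjan, Fornasiero and Giordano Bruno for the algebraic entropy of actions of cancellative right amenable monoids on torsion abelian groups. It uses the second isomorphism theorem and one double counting. It needs neither tilings nor the Ornstein--Weiss Lemma, since the same estimate shows that the limits defining the entropy exist.

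With one further step, the method also gives a direct proof of the Addition Theorem for actions on arbitrary abelian groups.
\end{abstract}

\noindent 2020 Mathematics Subject Classification: {\sl Primary 20K30, 20M20; Secondary 37B40, 43A07.}

\noindent Keywords: {\sl algebraic entropy, Addition Theorem, amenable semigroup, Shearer's inequality.}

\section{Introduction}

The algebraic entropy of an endomorphism of an abelian group was suggested by Adler, Konheim and McAndrew \cite{AKM}, and developed by Weiss \cite{W} and Peters \cite{P}. Its central property is additivity on short exact sequences, known as the Addition Theorem. For one endomorphism this was proved in \cite{DGSZ} for torsion abelian groups and in \cite{DGB} for all abelian groups. Dikranjan, Fornasiero and Giordano Bruno \cite{DFG} defined the entropies $\ent$ and $\halg$ for actions of cancellative right amenable semigroups. Their main result \cite[Theorem~1.1]{DFG} is the following; they state it for monoids, but we shall not need an identity element.

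\begin{theorem}[Addition Theorem]\label{AT}
Let $S$ be a cancellative right amenable semigroup, $A$ a torsion abelian group, $S\acts A$ a left action, and $B$ an $\alpha$-invariant subgroup of $A$. Then
\[\ent(\alpha)=\ent(\alpha_B)+\ent(\alpha_{A/B}).\]
\end{theorem}

The proof in \cite{DFG} depends on the Filling Theorem of Ceccherini-Silberstein, Coornaert and Krieger \cite{CCK}, which is a semigroup version of the quasi-tiling theorem of Ornstein and Weiss \cite{OW}. Quasi-tilings are also the tool in Virili's addition formula for modules over amenable groups \cite{V}. They are avoided in \cite{DFGS}, at the price of assuming that $S$ is locally monotileable.

It was conjectured in \cite{DFG} that the torsion hypothesis can be removed. Dikranjan, Giordano Bruno and Virili \cite{DGV} confirmed this:

\begin{theorem}\label{ATgen}
Let $S$ be a cancellative right amenable semigroup, $A$ an abelian group, $S\acts A$ a left action, and $B$ an $\alpha$-invariant subgroup of $A$. Then
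\[\halg(\alpha)=\halg(\alpha_B)+\halg(\alpha_{A/B}).\]
\end{theorem}

Their proof, written for monoids, combines Ore localization, a Bridge Theorem, and an extension of Li's addition formula for topological entropy \cite{Li} obtained by quasi-tilings. For amenable groups, Bai and Liang \cite{BL} recently gave an algebraic proof, within a theory of weak length functions and their bivariant versions whose averages are defined through the Ornstein--Weiss Lemma.

\medskip
In \S\ref{torsion} we prove Theorem~\ref{AT} starting from the definitions. The earlier proofs cover a F\o lner set $F$ by almost disjoint translates of several carefully chosen shapes. We take one arbitrary finite set $E$ and use \emph{all} the translates $sE$ with $s\in F$. These cover almost every point of $F$ exactly $|E|$ times, and the overlap is accounted for by dividing by $|E|$. The whole difficulty of the theorem is thereby reduced to Proposition~\ref{key}, an inequality between the orders of finite groups.

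In \S\ref{general}, which is not needed for Theorem~\ref{AT}, we prove Theorem~\ref{ATgen} along the same lines. There we quote one elementary counting inequality, due to Shearer. In \S\ref{bridge} we include for completeness the Bridge Theorem of \cite{DFG}, with its usual proof.

\medskip
Averaging over overlapping translates is a known idea. It is the way in which the ``infimum rule'' for strongly subadditive functions on amenable groups is derived; see Moulin Ollagnier \cite{MO}, and Downarowicz, Frej and Romagnoli \cite{DFR}. The proof of Proposition~\ref{key} is modelled on the chain rule proof of Shearer's inequality, due to Llewellyn and Radhakrishnan (see \cite{Sa} and \cite[\S2]{DFR}). On the algebraic side, strong subadditivity was used by Li and Liang \cite[\S3]{LL} in their treatment of the mean rank and its addition formula, and the infimum rule is also recalled in \cite{BL}. The auxiliary subgroup $T_E(Y)\cap B$ used below appears in \cite{DFG}, and the easy half of the theorem is proved essentially as it is there. Bounding a sumset through the projections of a set of minimal representations is an idea of Gyarmati, Matolcsi and Ruzsa \cite{GMR}, and of Balister and Bollob\'as \cite{BB}. What we add is the relative form of these estimates, in Propositions~\ref{key} and~\ref{keygen}, from which the Addition Theorems follow directly.

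\subsubsection*{Notation and terminology}

For a set $X$, we write $\Pf(X)$ for the family of its non-empty finite subsets, and $\ell(X)=\log|X|$. For an abelian group $A$, we write $\mathcal F(A)$ for the family of its finite subgroups.

A cancellative semigroup $S$ is right amenable precisely when it has a \emph{right F\o lner net} \cite{N}, that is, a net $(F_i)_{i\in I}$ in $\Pf(S)$ with $|F_is\setminus F_i|/|F_i|\to0$ for each $s\in S$. Summing over $s\in E$, we get
\begin{equation}\label{folner}
\lim_{i\in I}\frac{|F_iE\setminus F_i|}{|F_i|}=0\quad\text{for every } E\in\Pf(S).
\end{equation}
Whenever $S$ is right amenable, $(F_i)_{i\in I}$ denotes such a net.

All actions $S\acts A$ are by endomorphisms, and we abbreviate $\alpha(s)(x)$ to $sx$. For $Y\in\Pf(A)$ and a finite $F\subseteq S$, let $T_F(Y)=\sum_{s\in F}sY$, with $T_\emptyset(Y)=\{0\}$. This is a finite subgroup if $Y$ is. Following \cite{DFG}, put
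\[H(Y)=\lim_{i\in I}\frac{\ell(T_{F_i}(Y))}{|F_i|},\qquad
\ent(\alpha)=\sup_{Y\in\mathcal F(A)}H(Y),\qquad
\halg(\alpha)=\sup_{Y\in\Pf(A)}H(Y).\]
That the limit exists and is independent of the net is shown in Corollaries~\ref{inf} and~\ref{infgen}.

For a subgroup $B$ of $A$, we denote by $\pi:A\to A/B$ the quotient map. If $B$ is $\alpha$-invariant, then $\alpha_B$ and $\alpha_{A/B}$ are the induced actions. We use the symbols $T_F$ and $H$ for these actions as well, so that $\pi(T_F(Y))=T_F(\pi(Y))$.

\section{Addition Theorem for torsion abelian groups}\label{torsion}

\subsection{An estimate for the trajectories}

\begin{proposition}\label{key}
Let $S$ be a cancellative semigroup, $A$ an abelian group, and $S\acts A$ a left action. Let $Y\in\mathcal F(A)$, $E,F\in\Pf(S)$, and let $X$ be a subgroup of $T_E(Y)$. Then
\[\ell(T_F(Y))\leq \ell(T_F(X))+\frac{|F|}{|E|}\log[T_E(Y):X]+|FE\setminus F|\,\ell(Y).\]
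\end{proposition}

\begin{proof}
Order $F$ linearly in any way. For $K\in\mathcal F(A)$ and $t\in D\subseteq F$, let
\[w_{K,D}(t)=\log\bigl[tY: tY\cap\bigl(K+T_{\{u\in D:\,u<t\}}(Y)\bigr)\bigr].\]
This number lies in $[0,\ell(Y)]$, and it cannot increase when $K$ or $D$ is enlarged. Adding the subgroups $tY$ to $K$ one at a time, the second isomorphism theorem gives
\begin{equation}\label{chain}
\sum_{t\in D}w_{K,D}(t)=\log[K+T_D(Y):K].
\end{equation}
Let $w=w_{T_F(X),F}$. Fix $s\in F$ and take $D=F\cap sE$. Since $sX\subseteq T_F(X)$ and $sX+T_D(Y)\subseteq sT_E(Y)$, we have
\begin{equation}\label{local}
\sum_{t\in F\cap sE}w(t)\leq\sum_{t\in D}w_{sX,D}(t)\leq\log[sT_E(Y):sX]\leq\log[T_E(Y):X].
\end{equation}
Now sum over $s\in F$. As $S$ is cancellative, $se$ determines $e$ when $s$ is given, and determines $s$ when $e$ is given. Moreover, $|F\setminus Fe|=|Fe\setminus F|\leq|FE\setminus F|$ for $e\in E$. Hence
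\[|F|\log[T_E(Y):X]\geq\sum_{s\in F}\,\sum_{t\in F\cap sE}w(t)=\sum_{e\in E}\,\sum_{t\in F\cap Fe}w(t)
\geq|E|\Bigl(\sum_{t\in F}w(t)-|FE\setminus F|\,\ell(Y)\Bigr).\]
Finally, $\sum_{t\in F}w(t)\geq\ell(T_F(Y))-\ell(T_F(X))$ by \eqref{chain}.
\end{proof}

The case $X=\{0\}$ already replaces the Ornstein--Weiss Lemma.

\begin{corollary}\label{inf}
Let $S$ be a cancellative right amenable semigroup, $A$ an abelian group, $S\acts A$ a left action, and $Y\in\mathcal F(A)$. Then the limit $H(Y)$ exists and equals $\inf_{E\in\Pf(S)}\ell(T_E(Y))/|E|$.
\end{corollary}

\begin{proof}
By Proposition~\ref{key} with $X=\{0\}$ and by \eqref{folner}, the upper limit of $\ell(T_{F_i}(Y))/|F_i|$ is at most the infimum. Every term of the net is at least the infimum.
\end{proof}

\subsection{Proof of the Addition Theorem}

\begin{proof}[Proof of Theorem~\ref{AT}]
Let $X\in\mathcal F(B)$ and $Z\in\mathcal F(A/B)$. Since $A$ is torsion, $Z=\pi(Y)$ for some $Y\in\mathcal F(A)$. For $F\in\Pf(S)$, the set $T_F(X+Y)=T_F(X)+T_F(Y)$ contains a translate of $T_F(X)$ inside each coset of $B$ that meets $T_F(Y)$. Therefore
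\begin{equation}\label{easy}
\ell(T_F(X+Y))\geq\ell(T_F(X))+\ell(T_F(Z)).
\end{equation}
So $\ent(\alpha)\geq H(X+Y)\geq H(X)+H(Z)$, and taking suprema gives $\ent(\alpha)\geq\ent(\alpha_B)+\ent(\alpha_{A/B})$.

Conversely, let $Y\in\mathcal F(A)$ and $E\in\Pf(S)$. Put $X=T_E(Y)\cap B$, so that $X\in\mathcal F(B)$ and $T_E(Y)/X\cong T_E(\pi(Y))$. Apply Proposition~\ref{key} with $F=F_i$, divide by $|F_i|$, and pass to the limit. By \eqref{folner},
\[H(Y)\leq H(X)+\frac{\ell(T_E(\pi(Y)))}{|E|}\leq\ent(\alpha_B)+\frac{\ell(T_E(\pi(Y)))}{|E|}.\]
The infimum over $E$ of the last fraction is $H(\pi(Y))\leq\ent(\alpha_{A/B})$. Taking the supremum over $Y$ gives $\ent(\alpha)\leq\ent(\alpha_B)+\ent(\alpha_{A/B})$.
\end{proof}

\section{Addition Theorem for arbitrary abelian groups}\label{general}

When $Y$ is only a finite subset, indices are no longer available. We count instead the representations of elements of a trajectory that cannot be simplified modulo $B$ on any of the sets $sE$.

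For $V\subseteq A$ and $m\in\N_+$, let $V_m=V+\dots+V$, with $m$ summands. For $F\subseteq S$ and $X\subseteq A$, let $FX=\{sx:s\in F,\ x\in X\}$. We use the following inequality.

\begin{theorem}[Shearer \cite{CGFS}; see also {\cite[Lemma~6.1]{DFR}}]\label{shearer}
Let $D$ and $Y$ be finite sets and $k\in\N_+$. Let $D_1,\dots,D_r$ be subsets of $D$, not necessarily distinct, such that each point of $D$ belongs to $D_j$ for at least $k$ indices $j$. Then every $W\subseteq Y^D$ satisfies
\[|W|^k\leq\prod_{j=1}^r\bigl|\{y\restriction_{D_j}:y\in W\}\bigr|.\]
\end{theorem}

\subsection{Reduced words}

\begin{proposition}\label{keygen}
Let $S$ be a cancellative semigroup, $A$ an abelian group, $S\acts A$ a left action, and $B$ a subgroup of $A$. Let $Y\in\Pf(A)$, $E\in\Pf(S)$, and $X=(T_E(Y)-T_E(Y))\cap B$. There is $C\in\N_+$ such that, for every $F\in\Pf(S)$,
\[\ell(T_F(Y))\leq\ell\bigl((FX)_{C|F|}\bigr)+\frac{|F|}{|E|}\,\ell(\pi(T_E(Y)))+|FE\setminus F|\,\ell(Y).\]
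\end{proposition}

\begin{proof}
Let $n=|Y|$, $k=|E|$, $C=(k+1)n^{k^2}$, and $D=F\cup FE$. Call the sets $sE$, indexed by $s\in F$, \emph{windows}. By cancellativity, every window has $k$ points, and every point of $D$ lies in at most $k$ windows. So a point shares a window with fewer than $k^2$ other points. Colouring the points one by one, we obtain a map $\kappa:D\to\{0,\dots,k^2-1\}$ that is injective on every window.

Fix a bijection $\nu:Y\to\{0,\dots,n-1\}$. For a \emph{word} $y\in Y^D$ and $s\in F$, define
\[\sigma(y)=\sum_{t\in D}ty_t,\qquad \sigma_s(y)=\sum_{e\in E}ey_{se}\in T_E(Y),\qquad \Phi(y)=\sum_{t\in D}\nu(y_t)\,n^{\kappa(t)}.\]
The integer $\Phi(y)$ lies between $0$ and $|D|n^{k^2}\leq C|F|$. A \emph{move} at $s\in F$ replaces $y$ by a word $y'$ that agrees with $y$ outside $sE$ and satisfies
\[\pi(\sigma_s(y'))=\pi(\sigma_s(y))\quad\text{and}\quad\Phi(y')<\Phi(y).\]
For such a move, $\sigma(y)-\sigma(y')=s(\sigma_s(y)-\sigma_s(y'))\in sX$. Let $W$ be the set of \emph{reduced} words, that is, those admitting no move. Every word becomes reduced after at most $C|F|$ moves. As $0\in X$, it follows that $T_D(Y)\subseteq\sigma(W)+(FX)_{C|F|}$. Since $T_D(Y)$ contains a translate of $T_F(Y)$,
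\begin{equation}\label{cover}
\ell(T_F(Y))\leq\ell\bigl((FX)_{C|F|}\bigr)+\ell(W).
\end{equation}

It remains to bound $|W|$. We claim that the restriction of $y\in W$ to a window $sE$ is determined by $\pi(\sigma_s(y))$. Indeed, suppose that $y,z\in W$ differ on $sE$ and that $\pi(\sigma_s(y))=\pi(\sigma_s(z))$. Since $\kappa$ is injective on $sE$, the integers
\[\sum_{t\in sE}\nu(y_t)n^{\kappa(t)}\quad\text{and}\quad\sum_{t\in sE}\nu(z_t)n^{\kappa(t)}\]
have different expansions in base $n$; say the second is the smaller one. Then replacing $y$ by $z$ on $sE$ is a move, a contradiction.

Thus the words in $W$ have at most $|\pi(T_E(Y))|$ different restrictions to each window. Add singletons to the family of the $|F|$ windows until every point of $D$ is covered exactly $k$ times. This takes $k|D|-k|F|=k|FE\setminus F|$ singletons, so Theorem~\ref{shearer} gives
\[|W|^k\leq|\pi(T_E(Y))|^{|F|}\;n^{k|FE\setminus F|}.\]
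Together with \eqref{cover}, this is the required inequality.
\end{proof}

For $B=\{0\}$ we have $X=\{0\}$, and the argument of Corollary~\ref{inf} yields the following.

\begin{corollary}\label{infgen}
Let $S$ be a cancellative right amenable semigroup, $A$ an abelian group, $S\acts A$ a left action, and $Y\in\Pf(A)$. Then the limit $H(Y)$ exists and equals $\inf_{E\in\Pf(S)}\ell(T_E(Y))/|E|$. \qed
\end{corollary}

\subsection{Proof of the Addition Theorem for $\halg$}

The number of moves at a given $s$ is bounded only on average. The next lemma shows that this is enough.

\begin{lemma}\label{average}
Let $S$ be a cancellative right amenable semigroup, $A$ an abelian group, $S\acts A$ a left action, and $B$ an $\alpha$-invariant subgroup of $A$. If $0\in X\in\Pf(B)$ and $C\in\N_+$, then
\[\limsup_{i\in I}\frac{\ell\bigl((F_iX)_{C|F_i|}\bigr)}{|F_i|}\leq\halg(\alpha_B).\]
\end{lemma}

\begin{proof}
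Fix an integer $M\geq2$ and $F\in\Pf(S)$. An element of $(FX)_{C|F|}$ has the form $\sum_{(s,x)\in F\times X}a_{s,x}\,sx$, where the $a_{s,x}$ are non-negative integers with sum $C|F|$. Write $a_{s,x}=Mq_{s,x}+r_{s,x}$ with $0\leq r_{s,x}<M$. Then $\sum r_{s,x}\,sx\in T_F(X_{M|X|})$ and $\sum q_{s,x}\leq C|F|/M$. The number of families $q\in\N^{F\times X}$ satisfying the last inequality is at most
\[\sum_{q\in\N^{F\times X}}M^{\,C|F|/M-\sum q_{s,x}}=M^{C|F|/M}\Bigl(\frac{M}{M-1}\Bigr)^{|F||X|},\]
because each of them contributes at least $1$ to the sum. So $(FX)_{C|F|}$ is covered by that many translates of $T_F(X_{M|X|})$, and the upper limit in the statement is at most
\[H(X_{M|X|})+\frac{C\log M}{M}+|X|\log\frac{M}{M-1}.\]
The first term is at most $\halg(\alpha_B)$, and the other two tend to $0$ as $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ATgen}]
The argument for \eqref{easy} applies to all $X\in\Pf(B)$ and $Y\in\Pf(A)$, with $Z=\pi(Y)$. Every $Z\in\Pf(A/B)$ arises in this way, so $\halg(\alpha)\geq\halg(\alpha_B)+\halg(\alpha_{A/B})$.

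Conversely, for $Y\in\Pf(A)$ and $E\in\Pf(S)$, Proposition~\ref{keygen}, Lemma~\ref{average} and \eqref{folner} give
\[H(Y)\leq\halg(\alpha_B)+\frac{\ell(T_E(\pi(Y)))}{|E|}.\]
Take the infimum over $E$, using Corollary~\ref{infgen}, and then the supremum over $Y$.
\end{proof}

\section{Bridge Theorem}\label{bridge}

Let $S$ be a cancellative left amenable semigroup and $S\overset{\gamma}{\curvearrowright}K$ a left action by continuous endomorphisms on a compact abelian group. The opposite semigroup $S^{op}$ is right amenable; let $(F_i)_{i\in I}$ be a right F\o lner net of it. The topological entropy of \cite{CCK} is
\[h_{top}(\gamma)=\sup_{\mathcal U}\,\lim_{i\in I}\frac1{|F_i|}\log N\Bigl(\bigvee_{s\in F_i}\gamma(s)^{-1}(\mathcal U)\Bigr),\]
where $\mathcal U$ ranges over the open covers of $K$ and $N$ denotes the least size of a subcover. We regard the dual action $\widehat\gamma(s)(\chi)=\chi\circ\gamma(s)$ as a left action of $S^{op}$ on the Pontryagin dual $\widehat K$. The following is \cite[Theorem~1.2]{DFG}; its proof goes back to Weiss \cite{W}, and we claim no novelty for it.

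\begin{theorem}[Bridge Theorem]\label{BT}
In the above setting, if $K$ is totally disconnected, then
\[h_{top}(\gamma)=\ent(\widehat\gamma)=\halg(\widehat\gamma).\]
\end{theorem}

\begin{proof}
Every open cover of $K$ is refined by the partition $\mathcal U$ into the cosets of some open subgroup $U$, so these partitions suffice to compute $h_{top}(\gamma)$. The non-empty members of $\bigvee_{s\in F}\gamma(s)^{-1}(\mathcal U)$ are the cosets of $\bigcap_{s\in F}\gamma(s)^{-1}(U)$. This subgroup is the annihilator of $T_F(U^\perp)$, so its index is $|T_F(U^\perp)|$. Since $U\mapsto U^\perp$ maps the open subgroups of $K$ onto $\mathcal F(\widehat K)$, the first equality follows. The second holds because $\widehat K$ is torsion, so each of its finite subsets lies in a finite subgroup.
\end{proof}

If $L$ is a closed $\gamma$-invariant subgroup of $K$, the duals of $K/L$ and $L$ are $L^\perp$ and $\widehat K/L^\perp$. Hence Theorems~\ref{AT} and~\ref{BT} also recover the formula $h_{top}(\gamma)=h_{top}(\gamma_L)+h_{top}(\gamma_{K/L})$ of \cite{DFG} for totally disconnected $K$.

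\section{Final comments and open questions}

Propositions~\ref{key} and~\ref{keygen} hold in every cancellative semigroup and for all finite sets $E$ and $F$. Amenability serves only to make the term $|FE\setminus F|$ negligible.

Shearer's inequality fails for the entropy of general open covers \cite[\S6]{DFR}, so our argument does not transfer directly to topological entropy. We leave the following open.

\begin{question}
Can the Addition Theorem for the topological entropy of actions on arbitrary, possibly non-abelian, compact groups \cite{Li,DGV} be proved by a comparable counting argument?
\end{question}

\end{document}
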